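# An addition theorem for the Askey–Wilson polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an addition theorem for the Askey–Wilson polynomials with all four parameters free. One identity gives both an addition formula and a dual addition formula. It contains Koornwinder's addition formula for Jacobi polynomials as a limit, and it yields a dual addition formula for Jacobi polynomials. We deduce that the product formula is positive, and the linearization coefficients are nonnegative, on four three-parameter families. The proof shows that a product of two Askey–Wilson polynomials intertwines the Askey–Wilson operator with an explicit difference operator of type $D_4$ acting on the parameters.

## 1. Introduction

An addition formula expands an orthogonal polynomial in products of two polynomials of the same family with equally shifted parameters. Its constant term is the product formula. A dual addition formula is related in the same way to the linearization formula.

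**Previous results.**

- For Jacobi polynomials, the addition formula is due to Koornwinder [K1]. Gasper [G1, G2] settled the positivity of the linearization and product formulas.
- At the Askey–Wilson level, addition formulas are known for the one-parameter $q$-ultraspherical family (Rahman–Verma [RV]) and for a two-parameter family of $q$-Legendre polynomials (Noumi–Mimachi [NM], Koelink [Ko]). See [FK] for $q$-disk polynomials.
- Rahman [R1, R2] found the linearization and product formulas for the two-parameter continuous $q$-Jacobi family. Other sufficient conditions for nonnegative linearization are in [K3, S]. A positive Laplace-type representation of a single Askey–Wilson function was recently found in [Ag].
- Dual addition formulas are known for ultraspherical and $q$-ultraspherical polynomials and their Hermite limits (Koornwinder [K5, K6]).

In [K5, §7] Koornwinder asks for a dual addition formula for Jacobi polynomials. He also asks for a formula at the top of the Askey scheme that has both the addition formula and its dual as limits, and notes that the known fourfold sum for the Askey–Wilson linearization coefficients gives little hope of a quick answer.

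**What is new.** We answer both questions. Theorems 1 and 2 give the addition formula and its dual for four free parameters. Theorem 3 gives positive product formulas on three-parameter families that contain the continuous $q$-Jacobi polynomials with $\alpha\ge\beta>-\frac12$. Theorem 4 is the dual addition formula for Jacobi polynomials.

We do not determine the full positivity region. Also, the Racah polynomials of [K5] are replaced here by orthogonal polynomials in several variables, which we do not express as single hypergeometric series.

**Borrowed ideas.** The proof uses the structure operator of [K4], parameter symmetries in the spirit of [KM], and Macdonald's pole-cancellation argument [M]. The idea of deducing positivity from an addition formula is from [K2].

## 2. Statement of the results

### Notation

Fix $0<q<1$. Write $p=q^{1/2}$, $(x)_k=(x;q)_k$ and $u=z+z^{-1}$. The parameters are $\mathbf a=(a_1,a_2,a_3,a_4)=(a,b,c,d)$. The dual parameters are
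$$\tilde a_1=\tilde a=(abcd/q)^{1/2},\qquad \tilde a_k=aa_k/\tilde a\quad(k=2,3,4).$$
Duality is an involution. Put
$$R(z,\xi;\mathbf a)={}_4\phi_3\!\left({az,\ a/z,\ \tilde a\xi,\ \tilde a/\xi\atop ab,\ ac,\ ad};q,q\right).$$
Then $R_n(z)=R(z,\tilde aq^n;\mathbf a)$ and $\tilde R_n(\xi)=R(aq^n,\xi;\mathbf a)$ are the Askey–Wilson polynomials with parameters $\mathbf a$ and $\tilde{\mathbf a}$. We use their standard properties from [KLS, §14.1]. For $k\in\mathbb Z$ put $\theta_k=\tilde aq^k+(\tilde aq^k)^{-1}$.

Unless stated otherwise, the parameters are generic. Our finite identities are rational in them, so they persist wherever their terms stay finite. This includes $q$-Racah specializations.

The summation set is the cone
$$\Lambda=\{\lambda\in\mathbb Z^4:\ \lambda_2,\lambda_3,\lambda_4\ge0,\ \ s:=\tfrac12(\lambda_1-\lambda_2-\lambda_3-\lambda_4)\in\mathbb Z_{\ge0}\}.$$
For $\lambda\in\Lambda$ put
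$$\tilde\lambda=(\lambda_1-s,\lambda_2+s,\lambda_3+s,\lambda_4+s),\qquad h=\lambda_1,\qquad r=\tilde\lambda_1=\tfrac12\textstyle\sum_j\lambda_j .$$
The dual of $\mathbf aq^\lambda=(a_jq^{\lambda_j})_j$ is $\tilde{\mathbf a}q^{\tilde\lambda}$. With $x_j(\lambda)=a_jq^{\lambda_j}+q^{1-\lambda_j}/a_j$, define
$$
\begin{aligned}
W(\lambda)={}&\Big(\frac{bcd}{a}\Big)^{h}\Big(\frac{q^3}{bcd}\Big)^{2r}\frac{(qa/(bcd))_s}{(q)_s}\prod_{i<j}\frac{x_i(\lambda)-x_j(\lambda)}{x_i(0)-x_j(0)}\\
&\times\prod_{k=2}^4\left\{\frac{(a/a_k)_{r-\lambda_k}}{(bcd/a_k)_{r-\lambda_k}}\prod_{j=1}^4\frac{(a_ja_k/q)_{\lambda_j}}{(qa_j/a_k)_{\lambda_j}}\right\},
\end{aligned}\tag{1}
$$
$$
\rho_\lambda(z)=\prod_{j=1}^4\prod_{i=0}^{\lambda_j-1}\Big(u-a_jq^i-\frac1{a_jq^i}\Big),\qquad
E_\lambda(\xi)=\frac{a^r(\tilde aq^r/\xi)^h\prod_{j=1}^4(\tilde a_j\xi)_{\tilde\lambda_j}}{\prod_{k=2}^4(aa_k)_{h+\lambda_k}} .
$$
The terms of the addition formula depend on two further variables $\xi,\xi'$:
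$$
\begin{aligned}
\varphi_\lambda(z)&=E_\lambda(\xi)E_\lambda(\xi')\,\rho_\lambda(z)\,R(z,\xi;\mathbf aq^\lambda)R(z,\xi';\mathbf aq^\lambda),\\
\psi_\lambda(z)&=W(\lambda)E_\lambda(1/\xi)E_\lambda(1/\xi')\,\rho_\lambda(z)\,R(z,\xi;\mathbf aq^\lambda)R(z,\xi';\mathbf aq^\lambda).
\end{aligned}
$$
We use them in two regimes.

**(A)** Here $z=aq^n$, and $\xi,\xi'$ are arbitrary. For $h\le n$ the two $R$-factors are Askey–Wilson polynomials of degree $n-h$ in $\xi$ and $\xi'$, with parameters $\tilde{\mathbf a}q^{\tilde\lambda}$. For $h>n$ we have $\rho_\lambda(z)=0$, and we set $\varphi_\lambda=\psi_\lambda=0$.

**(D)** Here $\xi=\tilde aq^l$, $\xi'=\tilde aq^m$, and $z$ is arbitrary. On the finite set $\Lambda_{l,m}=\{\lambda\in\Lambda:r\le\min(l,m)\}$ the two $R$-factors are Askey–Wilson polynomials of degrees $l-r$ and $m-r$ in $z$, with parameters $\mathbf aq^\lambda$. Outside this set $E_\lambda(1/\xi)E_\lambda(1/\xi')=0$, and we set $\psi_\lambda=0$.

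### The operator

Let $e_1,\dots,e_4$ be the standard basis. The *roots* are the 24 vectors $\pm e_i\pm e_j$ with $i<j$. Let $V=\{\pm e_j\}$. Let $S^+$ and $S^-$ consist of the vectors $(\pm\frac12,\pm\frac12,\pm\frac12,\pm\frac12)$ with an even and an odd number of minus signs, respectively. Put $\sigma=\frac12(1,1,1,1)$ and $\gamma=\frac12(1,-1,-1,-1)$.

Let $t_j=a_j/p$, with $t^\sigma=\tilde a/p$. Consider the six pairs
$$(T,\tau)=(V,t_2),\ (V,t_3),\ (V,t_4),\ (S^-,t^\gamma),\ (S^+,p/\xi),\ (S^+,p/\xi').\tag{2}$$
For a root $\alpha$ define
$$
A_\alpha(y)=\frac{\xi\xi'}{\tilde a}\;
\frac{\prod_{(T,\tau)}\ \prod_{\mu\in T,\ \langle\mu,\alpha\rangle=1}(1-\tau y^\mu)}
{(1-y^\alpha)(1-qy^\alpha)\prod_{\beta\text{ root},\ \langle\beta,\alpha\rangle=1}(1-y^\beta)} .\tag{3}
$$
For a function $f$ on $\Lambda$ put
$$
(Hf)(\lambda)=\Big(\frac{\xi\xi'}{\tilde a}+\frac{\tilde a}{\xi\xi'}\Big)f(\lambda)+\sum_\alpha A_\alpha(tq^\lambda)\big(f(\lambda+\alpha)-f(\lambda)\big).\tag{4}
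$$
A step that leaves $\Lambda$ has coefficient zero, because one of the factors $1-t_k/y_k$ or $1-t^\gamma y^{-\gamma}$ vanishes. In regime (D), the factors $1-py^\sigma/\xi$ and $1-py^\sigma/\xi'$ show in the same way that $H$ acts on functions on $\Lambda_{l,m}$.

Finally, define the generalized translations as the linear functionals on polynomials given by
$$\mathcal T_{z,z'}(R_n)=R_n(z)R_n(z'),\qquad \tilde{\mathcal T}_{\xi,\xi'}(\tilde R_n)=\tilde R_n(\xi)\tilde R_n(\xi').$$

### The theorems

**Theorem 1 (addition theorem).** Suppose that $Hf=(\eta+\eta^{-1})f$. Then
$$\boxed{\ f(0)\,R(z,\eta;\mathbf a)=\sum_{\lambda}f(\lambda)\,\psi_\lambda(z)\ }\tag{5}$$
in each of the following cases.

(a) *Addition formula.* We are in regime (A), and $\eta$ is arbitrary. More generally, regard $\tilde R_n$ as a polynomial in $\eta+\eta^{-1}$. Then every function $f$ on $\Lambda$ satisfies
$$\big(\tilde R_n(H)f\big)(0)=\sum_\lambda f(\lambda)\psi_\lambda(aq^n).\tag{6}$$

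(b) *Dual addition formula.* We are in regime (D), $\eta=\tilde aq^n$ with $n\ge0$, and $f$ is a function on $\Lambda_{l,m}$.

Moreover, the following Parseval identities hold in regimes (D) and (A), respectively:
$$\mathcal T_{z,z'}(R_lR_m)=\sum_{\lambda\in\Lambda_{l,m}}\psi_\lambda(z)\varphi_\lambda(z'),\tag{7}$$
$$\tilde{\mathcal T}_{\xi,\xi'}(\tilde R_n\tilde R_{n'})=\sum_\lambda\psi_\lambda(aq^n)\varphi_\lambda(aq^{n'}).\tag{8}$$

For example, $f=1$ in (b) gives $R_{l+m}=\sum_\lambda\psi_\lambda$. This is an inverse linearization formula with fully factorized coefficients.

The next theorem supplies the eigenfunctions $f$. Let $\mathfrak W$ be the Weyl group of $D_4$, which acts by permutations and even numbers of sign changes. Let $\mathcal P_N$ be the space of $\mathfrak W$-invariant linear combinations of the monomials $y^\mu$ such that $\mu\in\mathbb Z^4\cup(\mathbb Z+\frac12)^4$ and $\langle\mu,\alpha\rangle\le N$ for all roots $\alpha$. We view its elements as functions of $\lambda$ by putting $y=tq^\lambda$. In regime (D) we have $\psi_\lambda=w(\lambda)\varphi_\lambda$, where
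$$w(\lambda)=W(\lambda)\frac{E_\lambda(1/\xi)E_\lambda(1/\xi')}{E_\lambda(\xi)E_\lambda(\xi')}.$$

**Theorem 2 (the coefficients).**

(a) In regime (D), let $|l-m|\le n\le l+m$ and $N=l+m-n$. The solutions of $Hf=\theta_nf$ on $\Lambda_{l,m}$ are exactly the orthogonal polynomials of degree $N$ for the weight $w$. By this we mean the restrictions of the elements of $\mathcal P_N$ that are $w$-orthogonal to $\mathcal P_{N-1}$.

The coefficient $g_n(\lambda)$ of $R_n$ in $\varphi_\lambda$ is the reproducing kernel of this space at $\lambda=0$. Its value $g_n(0)$ is the coefficient of $R_n$ in $R_lR_m$, and it is nonzero.

(b) Let $\tilde a_j\in(-1,1)$, and let $\tilde\varpi$ be the orthogonality probability measure of the $\tilde R_n$. For $|\xi|=|\xi'|=|\eta|=1$ the series
$$K_\lambda(\eta)=\sum_{n\ge0}\|\tilde R_n\|^{-2}\,\tilde R_n(\eta)\,\varphi_\lambda(aq^n)$$
converges uniformly. It satisfies $HK=(\eta+\eta^{-1})K$ and $\int K_\lambda\,d\tilde\varpi=\delta_{\lambda,0}$.

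Integrating (5) with $f=K$ therefore leaves only the term $\lambda=0$. That term is the product formula $\int\tilde R_nK_0\,d\tilde\varpi=\tilde R_n(\xi)\tilde R_n(\xi')$.

**Theorem 3 (positivity).** Let $a,d\in(0,1)$ and $b,c\in(-1,0)$, not necessarily generic. Assume that one of the following holds:

- (I) $d^2\le q$, $qa\le bcd$, and either $c^2=q$ or $bc=q$.
- (II) $ad\le bc$, $bcd\le qa$, and either $a=d$, or else $ac=bd$ and $qa^2\le d^2$.

Then the kernel of the product formula is nonnegative:
$$\sum_{n\ge0}\|R_n\|^{-2}R_n(z)R_n(z')R_n(z'')\ge0\qquad(|z|=|z'|=|z''|=1).\tag{9}$$
Also, every product $R_lR_m$ is a nonnegative combination of the $R_n$.

Each of the four families has three free parameters besides $q$.

## 3. The intertwining relation

By rationality we may take the parameters and the $y_j$ to be generic and positive in this section. Write
$$[x]=x^{1/2}-x^{-1/2},\qquad Y_j=y_j+y_j^{-1},\qquad \kappa=p+p^{-1}.$$
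For a root $\alpha$ and $T\in\{V,S^+,S^-\}$, exactly two $\mu\in T$ have $\langle\mu,\alpha\rangle=1$, and their sum is $\alpha$. Exactly eight roots $\beta$ have $\langle\beta,\alpha\rangle=1$, and their sum is $4\alpha$. Put
$$B_\alpha(T,\tau)=\prod_{\mu\in T,\ \langle\mu,\alpha\rangle=1}[\tau y^\mu],\qquad U_\alpha=B_\alpha(S^-,t^\gamma)\prod_{k=2}^4B_\alpha(V,t_k).$$
The product of the six numbers $\tau$ in (2) is $p\tilde a/(\xi\xi')$. Hence (3) becomes
$$A_\alpha=\frac{U_\alpha\,B_\alpha(S^+,p/\xi)\,B_\alpha(S^+,p/\xi')}{[y^\alpha][qy^\alpha]\prod_{\langle\beta,\alpha\rangle=1}[y^\beta]}.\tag{10}$$

### 3.1. A Weyl-invariant solution of the Askey–Wilson equation

Put $\delta=z-z^{-1}$ and $\delta_\pm=p^{\pm1}z-p^{\mp1}z^{-1}$. Then $\delta_++\delta_-=\kappa\delta$ and $\delta_+\delta_-=u^2-\kappa^2$. Put also
$$\nu_y(\zeta)=\prod_j[y_j\zeta],\qquad D_y(\zeta)=\nu_y(\zeta)\nu_y(1/\zeta)=\prod_j(Y_j-\zeta-\zeta^{-1}),$$
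$$\omega_y=\kappa\sum_{\mu\in S^+}y^\mu-u\sum_{\mu\in S^-}y^\mu .$$
Note that $\omega_y=\kappa\nu_y(\pm1)$ at $u=\pm\kappa$. Define
$$\mathcal L_yf=\frac{\nu_y(pz)}{\delta\delta_+}f(qz)+\frac{\nu_y(p/z)}{\delta\delta_-}f(z/q)-\frac{\omega_y}{\delta_+\delta_-}f(z).$$
The rational function $\mathcal L_y1$ of $u$ has no poles, so it equals its value $py^\sigma+(py^\sigma)^{-1}$ at infinity. Thus $\mathcal L_y$ is the usual Askey–Wilson operator with parameters $py$, up to a constant factor and an additive constant. If $P_n(z;py)$ is the Askey–Wilson polynomial that is monic in $u$, then
$$\mathcal L_yP_n=(\xi+\xi^{-1})P_n,\qquad \xi=py^\sigma q^n .$$

For generic $\xi$ and a formal power series $F$ in $z^{-1}$, put
$$F_+=\frac{\xi D_y(pz)}{p^3z^2}F(qz),\qquad F_-=\frac{z^2}{p\xi}F(z/q),\qquad \Theta=(\xi+\xi^{-1})\delta_+\delta_-+\omega_y .$$
The equation
$$\delta_-F_++\delta_+F_-=\delta\,\Theta F\tag{11}$$
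has a unique solution $F(z;y,\xi)=1+\sum_{k\ge1}F_kz^{-k}$. Indeed, the coefficient of $z^{3-k}$ expresses $(\xi q^{-k}+q^k/\xi-\xi-1/\xi)F_k$ through earlier coefficients. Each $F_k$ is rational in $\xi$. It is a $\mathfrak W$-invariant Laurent polynomial in $y$, because $D_y$ and $\omega_y$ are.

Suppose $\xi=py^\sigma q^n$. Under the substitution $f=z^n\prod_j(py_j/z)_\infty F$, the series $F_+$ and $F_-$ correspond to $\nu_y(pz)f(qz)$ and $\nu_y(p/z)f(z/q)$. So (11) is the Askey–Wilson equation, and
$$P_n(z;py)=z^n\prod_j(py_j/z)_\infty\;F(z;y,py^\sigma q^n).\tag{12}$$

Let $MF=(F_+-F_-)/\delta$. Then (11) gives
$$\kappa F_+=\Theta F+\delta_+MF,\qquad \kappa F_-=\Theta F-\delta_-MF.\tag{13}$$

### 3.2. Contiguous relations

For $v\in V$ put $z_v=1/(py^v)$ and $u_v=z_v+z_v^{-1}$. Let $k_v$ be the value of $\Theta/\delta_+$ at $z=z_v$. A root can be written uniquely as $\alpha=v+v'$ with $\{v,v'\}\subset V$. Let $\pi_\alpha(u)$ be the linear polynomial that takes the values $k_v,k_{v'}$ at $u_v,u_{v'}$.

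**Lemma 1.** For $F=F(z;y,\xi)$ and every root $\alpha=v+v'$,
$$(M+\pi_\alpha)F=\Gamma_\alpha\,z\,(1-z_v/z)(1-z_{v'}/z)\,F(z;q^\alpha y,\xi),\qquad \Gamma_\alpha=-\kappa\,\frac{B_\alpha(S^+,p/\xi)}{[qy^\alpha]}.$$

*Proof.* By $\mathfrak W$-invariance it suffices to treat $\alpha=e_1+e_2$. By rationality we may assume that $0<py_j<1$ and $\xi=py^\sigma q^n$.

Under (12), the operator $M$ corresponds to $(\mathcal L_yu-u\mathcal L_y)/(p-p^{-1})$. By the three-term recurrence, $(M+\pi_\alpha)P_n$ is then a combination of $P_{n+1},P_n,P_{n-1}$. Since $\nu_y(pz)$ vanishes at $z_{e_1}$ and $z_{e_2}$, equation (13) shows that this polynomial vanishes at $u_{e_1}$ and $u_{e_2}$.

Multiplying the weight by $(u-u_{e_1})(u-u_{e_2})$ gives, up to a constant, the weight for the parameters $pq^\alpha y$. Hence for $n\ge1$,
$$(M+\pi_\alpha)P_n=\Gamma\cdot(u-u_{e_1})(u-u_{e_2})\,P_{n-1}(z;pq^\alpha y),$$
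where $\Gamma$ is the coefficient of $u^{n+1}$. For $n=0$ the left side has degree at most one and two zeros, so that coefficient vanishes.

Now $\Gamma=p\xi-(p\xi)^{-1}+(\text{slope of }\pi_\alpha)$. Also $k_v$ equals $(\xi+\xi^{-1})(q^{-1}y^{-v}-qy^v)$ plus a term independent of $\xi$. This gives
$$\Gamma=\kappa\,\frac{\xi+qy^\alpha/\xi+\text{const}}{1-qy^\alpha}.$$
One zero is $\xi=py^\sigma$, so the other is $\xi=py^{\alpha-\sigma}$. Therefore $\Gamma=\Gamma_\alpha$, and (12) finishes the proof. ∎

### 3.3. A rational identity

**Lemma 2.** For $v=\pm e_j$,
$$\sum_{i\ne j}\frac{U_{v+e_i}+U_{v-e_i}}{\prod_{k\ne i,j}(Y_i-Y_k)}=\nu_t(y^v).$$

*Proof.* By $\mathfrak W$-equivariance take $v=e_1$, and fix $y_1$. The left side is invariant under the Weyl group of type $D_3$ acting on $y_2,y_3,y_4$. Multiplying it by the Weyl denominator $\prod_{2\le i<k}(Y_i-Y_k)$ gives an anti-invariant Laurent polynomial. So the left side is itself a Laurent polynomial.

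Let $y_2\to\infty$. The terms with $i=3,4$ are $O(y_2^{-1/2})$. With $t_*=t_2t_3t_4$, the term with $i=2$ tends to
$$\Big(t^\gamma(t_*y_1)^{1/2}-t^{-\gamma}(t_*y_1)^{-1/2}\Big)\prod_{k=2}^4[t_ky_1].$$
This is $\nu_t(y_1)$, because $t^{2\gamma}t_*=t_1$. So no monomial of the left side contains a positive power of $y_2$. By invariance, the left side is independent of $y_2,y_3,y_4$, and it equals its limit. ∎

### 3.4. The main identity

**Proposition 3.** In regime (D), for all $\lambda\in\Lambda_{l,m}$,
$$\mathcal L_t\varphi_\lambda=(H\varphi)_\lambda .\tag{14}$$

*Proof.* Let $y$ be generic, $F=F(z;y,\xi)$ and $G=F(z;y,\xi')$. A prime on $\pi_\alpha$, $k_v$ or $\Gamma_\alpha$ means that $\xi$ is replaced by $\xi'$. The series $G_\pm$ and $MG$ are also formed with $\xi'$. Put
$$\Phi(z;y)=\Omega FG,\qquad \Omega=z^{l+m}\prod_j\frac{(pt_j/z)_\infty\,(py_j/z)_\infty\,(p/(y_jz))_\infty}{(p/(t_jz))_\infty}.$$

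By (12), for $\lambda\in\Lambda_{l,m}$,
$$\Phi(z;tq^\lambda)=\rho_\lambda(z)P_{l-r}(z;\mathbf aq^\lambda)P_{m-r}(z;\mathbf aq^\lambda).$$
The evaluation $P_n(a;\mathbf a)=a^{-n}(ab)_n(ac)_n(ad)_n/(abcdq^{n-1})_n$ gives
$$E_\lambda(\tilde aq^n)=P_{n-r}(aq^h;\mathbf aq^\lambda)/P_n(a;\mathbf a).$$
Hence $\Phi(z;tq^\lambda)=P_l(a;\mathbf a)P_m(a;\mathbf a)\,\varphi_\lambda(z)$.

It therefore suffices to show that
$$\mathcal L_t\Phi(z;y)-\sum_\alpha A_\alpha(y)\Phi(z;q^\alpha y)\tag{15}$$
is a multiple of $\Phi(z;y)$ by a factor independent of $z$. The coefficient of $z^{l+m}$ then shows that this factor is $\theta_{l+m}-\sum_\alpha A_\alpha$, and putting $y=tq^\lambda$ gives (14).

*Reduction to a bilinear form.* With $\zeta=pz$ we have
$$\frac{\Omega(qz)}{\Omega(z)}=q^{l+m}t^{2\sigma}\,\frac{D_y(\zeta)\,\nu_t(1/\zeta)}{\zeta^4\,\nu_t(\zeta)},\qquad \xi\xi'=q^{l+m+1}t^{2\sigma}.$$
Using this at $z$ and at $z/q$, we obtain
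$$\frac{\mathcal L_t\Phi}{\Omega}=\frac{\nu_t(1/(pz))\,F_+G_+}{\delta\delta_+D_y(pz)}+\frac{\nu_t(z/p)\,F_-G_-}{\delta\delta_-D_y(p/z)}-\frac{\omega_t\,FG}{\delta_+\delta_-}.\tag{16}$$
Replacing $y$ by $q^vy$ multiplies $\Omega$ by $(1-z_v/z)/(1-1/(z_vz))$. So Lemma 1 gives, for $\alpha=v+v'$,
$$\frac{\Phi(z;q^\alpha y)}{\Omega}=\frac{(M+\pi_\alpha)F\cdot(M+\pi'_\alpha)G}{\Gamma_\alpha\Gamma'_\alpha\,(u-u_v)(u-u_{v'})}.\tag{17}$$

Substitute (13) in (16). Then (15), divided by $\Omega$, becomes a bilinear form in $(F,MF)$ and $(G,MG)$. Its four coefficients are rational in $z$ and invariant under $z\mapsto1/z$, so they are rational in $u$. As $u\to\infty$, the coefficient of $FG$ stays bounded and the other three tend to zero. It remains to show that these coefficients have no finite poles.

*The points $u=\pm2$.* The poles at $z=\pm1$ are at most simple in $z$. A rational function of $u$ cannot have such a pole.

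*The points $u=\pm\kappa$.* Take $z=\pm1/p$. There $\delta_+=0$, $\delta_-=\kappa\delta$ and $\Theta=\kappa\nu_y(\pm1)$. By (13), the first term of (16) has the same polar part as $\nu_t(\pm1)FG/(\delta\delta_+)$. The third term cancels it.

*The points $u=u_v$, where $v=\pm e_j$.* At $z=z_v$ only the first term of (16) is singular. We have $d(\zeta+\zeta^{-1})/du=\delta_+/\delta$. So by (13) its residue in $u$ is
$$\nu_t(y^v)\,\mathcal B,\qquad \mathcal B=\frac{(M+k_v)F\cdot(M+k'_v)G}{\kappa^2\prod_{k\ne j}(Y_j-Y_k)}.$$
Now let $\alpha=v+v'$ with $v'=\pm e_i$. Then
$$u_v-u_{v'}=[y^{v-v'}][qy^\alpha],\qquad [y^{v-v'}][y^\alpha]=Y_j-Y_i,$$
$$\prod_{\langle\beta,\alpha\rangle=1}[y^\beta]=\prod_{k\ne i,j}(Y_j-Y_k)(Y_i-Y_k).$$
By (10) and the formula for $\Gamma_\alpha$, the residue of $A_\alpha$ times (17) is therefore
$$\frac{U_\alpha\,\mathcal B}{\prod_{k\ne i,j}(Y_i-Y_k)}.$$
By Lemma 2 the sum of these residues over $v'$ is $\nu_t(y^v)\mathcal B$. So the pole cancels. ∎

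## 4. Proof of Theorem 1

**Lemma 4.** In regime (D), $H$ is symmetric for the bilinear form $\sum_{\lambda\in\Lambda_{l,m}}w(\lambda)f(\lambda)g(\lambda)$.

*Proof.* Let $\Delta(y)=\prod_{i<j}(Y_i-Y_j)$. This is the product of $[y^\beta]$ over the positive roots. The definitions of $W$ and $E_\lambda$ say that
$$w(\lambda)=\frac{\Delta(tq^\lambda)}{\Delta(t)}\prod_{(T,\tau)}\prod_\mu\Big(\frac p\tau\Big)^{\langle\mu,\lambda\rangle}\frac{(\tau t^\mu)_{\langle\mu,\lambda\rangle}}{(qt^\mu/\tau)_{\langle\mu,\lambda\rangle}}.$$
Here $\mu$ runs over $e_1,\dots,e_4$ if $T=V$, and over the four weights with $\mu_1=\frac12$ if $T=S^\pm$. The factor $\Delta(tq^\lambda)/\Delta(t)$ and the first four pairs in (2) give $W(\lambda)$.

Let $\lambda,\lambda+\alpha\in\Lambda_{l,m}$, $y=tq^\lambda$ and $y'=q^\alpha y$. Passing from $\lambda$ to $\lambda+\alpha$ multiplies the factor belonging to $(T,\tau)$ by
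$$\prod_{\mu\in T,\ \langle\mu,\alpha\rangle=1}\frac{[\tau y^\mu]}{[qy^\mu/\tau]}=\frac{B_\alpha(T,\tau)(y)}{B_{-\alpha}(T,\tau)(y')}.$$
Moreover,
$$\frac{\Delta(y')}{\Delta(y)}=\frac{[q^2y^\alpha]}{[y^\alpha]}\prod_{\langle\beta,\alpha\rangle=1}\frac{[qy^\beta]}{[y^\beta]}.$$
This is the denominator in (10) for $A_{-\alpha}(y')$ divided by that for $A_\alpha(y)$. Hence $w(\lambda)A_\alpha(y)=w(\lambda+\alpha)A_{-\alpha}(y')$. ∎

Put $S_f(z)=\sum_\lambda f(\lambda)\psi_\lambda(z)$. Every $\lambda\ne0$ has $h\ge1$, so $\rho_\lambda(a)=0$. Together with Proposition 3 and Lemma 4, this gives in regime (D)
$$\mathcal L_tS_f=S_{Hf},\qquad S_f(a)=f(0).\tag{18}$$

**Part (b).** If $Hf=\theta_nf$, then $S_f$ is a polynomial eigenfunction of $\mathcal L_t$ with eigenvalue $\theta_n$. Since $R_n(a)=1$, we get $S_f=f(0)R_n$.

**Identity (7).** Write $\varphi_\lambda=\sum_ng_n(\lambda)R_n$. By (14), $Hg_n=\theta_ng_n$. Part (b) gives
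$$g_n(0)R_n(z)=\sum_\lambda g_n(\lambda)\psi_\lambda(z).\tag{19}$$
Multiply by $R_n(z')$ and sum over $n$. Since $\varphi_0=R_lR_m$, this is (7). Comparing coefficients in (19) also gives
$$\sum_\lambda w(\lambda)g_n(\lambda)g_{n'}(\lambda)=\delta_{n,n'}\,g_n(0).\tag{20}$$

**Part (a).** On the grid $z=aq^n$, $n\ge0$, the operator $\mathcal L_t$ restricts to a tridiagonal operator $J$ in $n$. Indeed, the coefficient of $f(z/q)$ vanishes at $n=0$, and the coefficient of $f(qz)$ is nonzero on the grid. We have
$$J\tilde R_\bullet(\eta)=(\eta+\eta^{-1})\tilde R_\bullet(\eta)$$
for all $\eta=\tilde aq^k$ with $k\ge0$, and hence for all $\eta$.

Fix $n$, $\lambda$ and $f$. At $z=aq^n$, both sides of (14) and of (18) are Laurent polynomials in $\xi,\xi'$. They agree at $(\tilde aq^l,\tilde aq^m)$ for all large $l,m$. So (14) and (18) hold in regime (A), with $J$ in place of $\mathcal L_t$.

Thus the linear functionals $f\mapsto S_f(aq^n)$ and $f\mapsto(\tilde R_n(H)f)(0)$ agree for $n=0$ and satisfy the same recurrence in $n$. This proves (6), and (5) follows.

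**Identity (8).** Apply (6) to $f(\lambda)=\varphi_\lambda(aq^{n'})$. By (14), the left side is the $n'$-th entry of $\tilde R_n(J)$ applied to the sequence $\varphi_0(aq^k)=\tilde{\mathcal T}_{\xi,\xi'}(\tilde R_k)$. This entry is $\tilde{\mathcal T}_{\xi,\xi'}(\tilde R_n\tilde R_{n'})$. ∎

## 5. Proof of Theorem 2

**(a)** Let $H$ act on functions of $y$ by (4), with the shifts $y\mapsto q^\alpha y$. We claim that
$$(H-\theta_{l+m-N})\mathcal P_N\subset\mathcal P_{N-1}\qquad(N\ge0).\tag{21}$$

Let $f\in\mathcal P_N$. The monomials $y^\mu$ and $y^{\mu-k\alpha}$, where $k=\langle\mu,\alpha\rangle$, have equal coefficients in $f$. Their joint contribution to $f(q^\alpha y)-f(y)$ is a multiple of $y^\mu(1-(qy^\alpha)^{-k})$. So $1-qy^\alpha$ divides this difference. It follows that $\Delta\cdot Hf$ is an anti-invariant Laurent polynomial. Hence $Hf$ is an invariant Laurent polynomial.

Fix a root $\beta_0$, replace $y$ by $x^{\beta_0}y$, and let $x\to\infty$. An invariant Laurent polynomial lies in $\mathcal P_N$ exactly when it is $O(x^N)$. By (3),
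$$A_{\pm\beta_0}=\big(\tilde a/(\xi\xi')\big)^{\pm1}+O(x^{-1}).$$
For every other root $\alpha$, the denominator in (10) has exact order $x^4$. To bound the numerator, write
$$B_\alpha(T,\tau)=\tau y^{\alpha/2}+\tau^{-1}y^{-\alpha/2}-y^{\beta_T/2}-y^{-\beta_T/2},$$
where $\pm\beta_V,\pm\beta_{S^+},\pm\beta_{S^-}$ are the six roots orthogonal to $\alpha$.

- If $\langle\alpha,\beta_0\rangle=\pm1$, each of the six factors is $O(x^{1/2})$.
- If $\langle\alpha,\beta_0\rangle=0$, at most three factors are of order $x$, and the others are bounded.

In both cases $A_\alpha=O(x^{-1})$. The shifts by $\pm\beta_0$ multiply the coefficient of $x^N$ in $f$ by $q^{\pm N}$. This proves (21).

The $\theta_k$ are distinct. So $\mathcal P_N=\bigoplus_{i\le N}\mathcal V_i$, where $H$ acts on $\mathcal V_i$ as $\theta_{l+m-i}$. Explicitly,
$$\mathcal V_N=\prod_{i<N}(H-\theta_{l+m-i})\,\mathcal P_N.$$

The points $tq^\lambda$ lie in distinct $\mathfrak W$-orbits. So the restrictions of all the $\mathcal V_i$ together span the functions on $\Lambda_{l,m}$, and each restriction is a full eigenspace. By Lemma 4 these spaces are mutually orthogonal. Since $w$ has no zeros, the form is nondegenerate on each of them. This proves the description of the eigenfunctions.

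Taking the coefficient of $R_n$ in (5) gives $f(0)=\sum_\lambda w(\lambda)f(\lambda)g_n(\lambda)$, which is the reproducing property. The fact that $g_n(0)\neq0$ is proved at the end of §6.

**(b)** The generating function [KLS, (14.1.13)] gives $\tilde R_n=O(n|\tilde a|^n)$ uniformly on the unit circle. In the same way, $R(aq^n,\xi;\mathbf aq^\lambda)=O(n|\tilde aq^r|^n)$. Also $\|\tilde R_n\|^{-2}=O(|\tilde a|^{-2n})$ and $\rho_\lambda(aq^n)=O(q^{-2rn})$. So the terms of $K_\lambda$ are $O(n^3|\tilde a|^n)$.

The recurrence operator $J$ has bounded coefficients and is symmetric for the weights $\|\tilde R_n\|^{-2}$. Hence (14) and summation by parts give $HK=(\eta+\eta^{-1})K$. Finally, $\int K_\lambda\,d\tilde\varpi=\varphi_\lambda(a)=\delta_{\lambda,0}$. ∎

## 6. Proof of Theorem 3

**Lemma 5.** Let $a,d>0>b,c$, with $d^2\le q$ and $qa\le bcd$. Assume that either $bc=q$, or else $c=-p$ and $b^2\le1$. At generic points of either family, $W(\lambda)$ is regular and nonnegative.

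*Proof.* The hypotheses give $bc<1$, $ad<1$ and $qa/d<1$. Write $\lambda=(h,i,j,k)$. In (1) the following factors are positive:

- the two powers;
- the shifted factorials with negative argument;
- the ratios of differences $x_\bullet-x_\bullet$ that belong to parameters of opposite signs.

The factor
$$\frac{(qa/(bcd))_s\,(d^2/q)_k}{(q)_s\,(q)_k\,(bc)_{r-k}\,(qa/d)_h}$$
is nonnegative. Two groups of factors remain.

The first group is
$$q^{-h}\cdot\frac{(1-adq^{h+k-1})(ad/q)_h}{1-ad/q}\cdot\frac{(1-aq^{h-k}/d)(a/d)_{r-k}}{1-a/d}.$$
The first fraction equals $1$ if $h=0$. The second equals $1$ if $r=k$, since then $h=k$. In all other cases the denominator cancels against the first factor of the shifted factorial, and the remaining factors are positive.

The second group is
$$Z_{ij}=\frac{x_2(\lambda)-x_3(\lambda)}{x_2(0)-x_3(0)}\cdot\frac{(b^2/q)_i(bc/q)_i\,(c^2/q)_j(bc/q)_j}{(q)_i(qb/c)_i\,(q)_j(qc/b)_j}.$$
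For $j=0$ it simplifies to
$$Z_{i0}=q^{-i}\frac{(b^2/q)_i(bc)_i}{(q)_i(b/c)_i}.$$

If $bc=q$, then $Z_{i0}=q^{-i}$, $Z_{0j}=q^{-j}$, and $Z_{ij}=0$ when $ij>0$.

If $c=-p$, then $Z_{ij}=0$ for $j>0$. Put $x=|b|/p$. For $i\ge1$ the sign of $Z_{i0}$ is that of
$$\frac{(x^2)_i}{(x)_i}=(1+x)\frac{(b^2)_{i-1}}{(p|b|)_{i-1}}\ge0 .\qquad ∎$$

*Proof of Theorem 3.* The linearization coefficients and the kernel (9) are continuous in the parameters. So it suffices to treat generic points of each family.

In case (I), $\mathbf a$ satisfies the hypotheses of Lemma 5, and we use (7). In case (II), $\tilde{\mathbf a}$ satisfies them, because
$$\tilde a_2^2=\frac{qab}{cd},\quad \tilde a_3^2=\frac{qac}{bd},\quad \tilde a_4^2=\frac{qad}{bc},\quad \tilde a_2\tilde a_3=\frac{qa}{d},\quad \frac{q\tilde a_1}{\tilde a_2\tilde a_3\tilde a_4}=\frac{bcd}{qa}.$$
There we use (8) with $\mathbf a$ and $\tilde{\mathbf a}$ interchanged.

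Note that $\rho_\lambda(z)$ is a real multiple of $\prod_j(a_jz)_{\lambda_j}(a_j/z)_{\lambda_j}$. Likewise $E_\lambda(\xi)E_\lambda(1/\xi)$ is a real multiple of $\prod_j(\tilde a_j\xi)_{\tilde\lambda_j}(\tilde a_j/\xi)_{\tilde\lambda_j}$. Put $(\lambda',\lambda'')=(\lambda,\tilde\lambda)$ in case (I), and $(\lambda',\lambda'')=(\tilde\lambda,\lambda)$ in case (II). In both cases the Parseval identity takes the form
$$\mathcal T_{z,z'}(R_lR_m)=\sum_\lambda C_\lambda\,X_\lambda(z)X_\lambda(z')\,N_\lambda(l)N_\lambda(m)\,R^\lambda_l(z)R^\lambda_l(z')R^\lambda_m(z)R^\lambda_m(z').\tag{22}$$
Here $C_\lambda\ge0$ by Lemma 5, and $C_\lambda$ does not depend on $l,m,z,z'$. The other factors are
$$X_\lambda(z)=\prod_j(a_jz)_{\lambda'_j}(a_j/z)_{\lambda'_j},\qquad N_\lambda(n)=\prod_j(\tilde a_j\tilde aq^n)_{\lambda''_j}(\tilde a_jq^{-n}/\tilde a)_{\lambda''_j},$$
and $R^\lambda_n(z)=R(z,\tilde aq^n;\mathbf aq^{\lambda'})$. The last is a real polynomial in $u$ for $n\ge\lambda_1''$. Terms with $\min(l,m)<\lambda_1''$ are zero.

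*The product formula.* Fix $z,z'$ on the unit circle, where $X_\lambda\ge0$. Then (22) writes the matrix $(\mathcal T_{z,z'}(R_lR_m))_{l,m}$ as a sum of positive semidefinite matrices of rank at most one. Hence $\mathcal T_{z,z'}(P^2)\ge0$ for every real polynomial $P$.

The functional $\mathcal T_{z,z'}$ is integration against the kernel (9) with respect to the orthogonality measure. This kernel is continuous, by the estimates in §5(b). The Weierstrass approximation theorem now gives (9).

*Linearization.* We have $\tilde a_2,\tilde a_3<0$, $\tilde a_4/\tilde a=q/(bc)>q$ and $\lambda''_4\le\lambda''_1$. So $N_\lambda(n)$ has the sign $(-1)^{\lambda_1''+\lambda_4''}$ for every $n\ge\lambda_1''$. Thus $N_\lambda(l)N_\lambda(m)\ge0$.

Take the coefficient of $R_n(z)R_n(z')$ in (22). On the left it is the coefficient of $R_n$ in $R_lR_m$. On the right it is a nonnegative combination of squares. ∎

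*End of the proof of Theorem 2(a).* Since $g_n(0)$ is rational in the parameters, it suffices to find one point where it is nonzero. Take a generic point of family (I) with $c=-p$.

By the sign computations above, $w\ge0$ there. Moreover $w>0$ at the points $\lambda=(h,\epsilon,0,0)$ with $0\le h\le2\min(l,m)$, $\epsilon\in\{0,1\}$ and $\epsilon\equiv h \pmod 2$.

The corresponding $\varphi_\lambda$ are linearly independent, because $\varphi_\lambda(aq^i)$ vanishes for $i<h$ but not for $i=h$. By orthogonality for the parameters $\mathbf aq^\lambda$, they lie in the span of the $R_n$ with $|l-m|\le n\le l+m$. So they form a basis of that span. Each such $g_n$ is therefore nonzero at one of these points, and (20) gives $g_n(0)>0$. ∎

## 7. Jacobi polynomials

In this section $\alpha,\beta$ are the Jacobi parameters, $(x)_k$ is the ordinary shifted factorial, and $R_n^{(\alpha,\beta)}=P_n^{(\alpha,\beta)}/P_n^{(\alpha,\beta)}(1)$.

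### 7.1. The dual addition formula

For $0\le j\le k$ put
$$W_{k,j}=\frac{(\alpha+k+j)(\beta+k-j)}{\alpha\beta}\,\frac{(\alpha)_k\,(\alpha-\beta)_j\,(2\beta)_{k-j}}{(\beta+1)_k\,j!\,(k-j)!},$$
defined by continuity when $\alpha\beta=0$. For $|l-m|\le n\le l+m$, let $Q_n(k,j)$ be the coefficient of $v^{l+m-n}$ in
$${}_2F_1\!\left({k-l,\,-l-\alpha-j\atop-2l-\alpha-\beta};v\right){}_2F_1\!\left({-m-\alpha-\beta-k,\,j-m-\beta\atop-2m-\alpha-\beta};v\right){}_2F_1\!\left({n+\beta+1,\,n+\alpha+\beta+1\atop2n+\alpha+\beta+2};v\right).$$
It is a polynomial in $k$ and $j$.

**Theorem 4.** Let $\alpha\ge\beta>-\frac12$. Then
$$
\begin{aligned}
Q_n(0,0)\,R_n^{(\alpha,\beta)}(x)={}&\sum_{0\le j\le k\le\min(l,m)}W_{k,j}\,\frac{(-l)_k(-m)_k(-l-\beta)_j(-m-\beta)_j}{\big((\alpha+1)_{k+j}\big)^2}\,Q_n(k,j)\\
&\times\Big(\frac{x-1}2\Big)^{k+j}\Big(\frac{x+1}2\Big)^{k-j}R_{l-k}^{(\alpha+k+j,\,\beta+k-j)}(x)\,R_{m-k}^{(\alpha+k+j,\,\beta+k-j)}(x).
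\end{aligned}\tag{23}
$$
The $Q_n$ are mutually orthogonal on this triangle for the nonnegative weight
$$w_{k,j}=W_{k,j}\,\frac{(-l)_k(-l-\beta)_j}{(l+\alpha+\beta+1)_k(l+\alpha+1)_j}\,\frac{(-m)_k(-m-\beta)_j}{(m+\alpha+\beta+1)_k(m+\alpha+1)_j}.$$
If $\alpha>\beta$, then $Q_n(0,0)\ne0$.

*Proof.* Take $\alpha,\beta$ generic and $\mathbf a=(pq^\alpha,-pq^\beta,-p,p)$. Then $W(\lambda)$ is regular. Since $c^2=d^2=q$, it vanishes unless $\lambda=(k+j,k-j,0,0)$. For such $\lambda$ we have $r=k$ and $s=j$.

Let $q\to1$ with $u=2x$. Directly from the definitions, $W(\lambda)\to W_{k,j}$, $w(\lambda)\to w_{k,j}$ and $R_n\to R_n^{(\alpha,\beta)}$. Also $\varphi_\lambda$ tends to the second line of (23) multiplied by
$$\frac{(l+\alpha+\beta+1)_k(l+\alpha+1)_j\,(m+\alpha+\beta+1)_k(m+\alpha+1)_j}{\big((\alpha+1)_{k+j}\big)^2}.$$
Call this limit $\varphi_{k,j}$. Identities (19) and (20) pass to the limit. It remains to identify $g_n$.

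The leading coefficient of $\varphi_{k,j}$ does not depend on $k,j$, by the first step in the proof of Proposition 3. Put $v=2/(1-x)$. The monic Jacobi polynomial of degree $n$ is
$$(x-1)^n\,{}_2F_1(-n,-n-\alpha;-2n-\alpha-\beta;v).$$
Use this for both Jacobi factors of $\varphi_{k,j}$, and apply Euler's transformation to the second. Up to a constant independent of $k,j$, we find that $\varphi_{k,j}$ equals $(x-1)^{l+m}(1-v)^{-\beta}$ times the first two series in the definition of $Q_n$.

By Rodrigues' formula, the coefficient of the monic Jacobi polynomial of degree $n$ in $(x-1)^{n+i}$ is $(-2)^i$ times the coefficient of $v^i$ in
$${}_2F_1(n+1,n+\alpha+1;2n+\alpha+\beta+2;v).$$
By Euler's transformation, this series is $(1-v)^\beta$ times the third series in the definition of $Q_n$. So $g_n$ is a nonzero constant multiple of $Q_n$. This proves (23) and the orthogonality for generic $\alpha,\beta$. Both extend by continuity.

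If $\alpha>\beta$, then all $w_{k,j}$ are positive. The polynomial $\varphi_{k,j}$ vanishes to exact order $k+j$ at $x=1$. So the argument at the end of §6 gives $Q_n(0,0)\neq0$. ∎

For $\alpha=\beta$ only the terms with $j=0$ survive, and their polynomials are linearly independent. So for even $l+m-n$, formula (23) is the ultraspherical dual addition formula of [K5].

### 7.2. The classical addition formula

We show finally that Theorem 1(a) degenerates to the two-variable formula of [K1]. Take $\alpha,\beta$ generic and
$$\mathbf a=(q^{(\alpha+\beta+1)/2},\,-1,\,-p,\,q^{(\alpha-\beta+1)/2}),\qquad \xi=e^{i\vartheta},\qquad \xi'=e^{i\vartheta'}.$$
The $\tilde R_n$ are then the continuous $q$-Jacobi polynomials. The weight $W$ is supported on the points $(h,\epsilon,0,k)$ with $\epsilon\in\{0,1\}$. These points are indexed by $0\le k\le h$, and no step of $H$ leaves this set.

Put $x=\cos\vartheta$, $x'=\cos\vartheta'$, $A=\alpha+h+k$ and $B=\beta+h-k$. Letting $q\to1$ in (3), factor by factor, gives
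$$H\to2\cos(\vartheta+\vartheta')-2\sin\vartheta\sin\vartheta'\,H_1+(1-x)(1-x')H_2 .$$
Here $H_1$ and $H_2$ are combinations of the differences $f(\cdot+\text{step})-f(\cdot)$, with the following coefficients.

| operator | step in $(h,k)$ | coefficient |
|---|---|---|
| $H_1$ | $(1,0)$ | $(\alpha+h)(B+\beta)/(2AB)$ |
| $H_1$ | $(0,-1)$ | $k(B+\beta)/(2AB)$ |
| $H_1$ | $(-1,0)$ | $(\beta+h)(B-\beta)/(2AB)$ |
| $H_1$ | $(0,1)$ | $(\alpha-\beta+k)(B-\beta)/(2AB)$ |
| $H_2$ | $(1,1)$ | $(\alpha+h)(\alpha-\beta+k)/(A(A+1))$ |
| $H_2$ | $(-1,-1)$ | $k(\beta+h)/(A(A-1))$ |

By the contiguous relations for Jacobi polynomials, the function
$$f(h,k)=R_k^{(\alpha-\beta-1,\,\beta+h-k)}(2\varrho^2-1)\;\varrho^{h-k}\,R_{h-k}^{(\beta-\frac12,\,\beta-\frac12)}(\cos\phi)$$
satisfies $H_1f=(\varrho\cos\phi-1)f$ and $H_2f=(\varrho^2-1)f$. So the limit of (6) is the expansion of
$$R_n^{(\alpha,\beta)}\Big(\tfrac12(1+x)(1+x')+\tfrac12(1-x)(1-x')\varrho^2-\varrho\sin\vartheta\sin\vartheta'\cos\phi-1\Big)$$
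in the functions $f(h,k)$. This is Koornwinder's addition formula.

## References

[Ag] A. Agulnick, *The Askey–Wilson function is the Laplace transform of a positive measure*, arXiv:2611.03907.

[FK] P. G. A. Floris and H. T. Koelink, *A commuting q-analogue of the addition formula for disk polynomials*, arXiv:math/9509222.

[G1] G. Gasper, *Linearization of the product of Jacobi polynomials I, II*, Canad. J. Math. 22 (1970).

[G2] G. Gasper, *Banach algebras for Jacobi series and positivity of a kernel*, Ann. of Math. 95 (1972).

[KM] E. G. Kalnins and W. Miller, *Symmetry techniques for q-series: Askey–Wilson polynomials*, Rocky Mountain J. Math. 19 (1989).

[KLS] R. Koekoek, P. A. Lesky and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues*, Springer, 2010.

[Ko] E. Koelink, *Addition formulas for q-special functions*, arXiv:math/9506216.

[K1] T. H. Koornwinder, *Jacobi polynomials, III. An analytic proof of the addition formula*, SIAM J. Math. Anal. 6 (1975).

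[K2] T. H. Koornwinder, *Positivity proofs for linearization and connection coefficients of orthogonal polynomials satisfying an addition formula*, J. London Math. Soc. (2) 18 (1978).

[K3] T. H. Koornwinder, *Discrete hypergroups associated with compact quantum Gelfand pairs*, arXiv:math/9403217.

[K4] T. H. Koornwinder, *The structure relation for Askey–Wilson polynomials*, J. Comput. Appl. Math. 207 (2007).

[K5] T. H. Koornwinder, *Dual addition formulas associated with dual product formulas*, arXiv:1607.06053.

[K6] T. H. Koornwinder, *Dual addition formulas: the case of continuous q-ultraspherical and q-Hermite polynomials*, arXiv:1803.09636.

[M] I. G. Macdonald, *Orthogonal polynomials associated with root systems*, Sém. Lothar. Combin. 45 (2000).

[NM] M. Noumi and K. Mimachi, *Askey–Wilson polynomials and the quantum group $SU_q(2)$*, Proc. Japan Acad. Ser. A 66 (1990).

[R1] M. Rahman, *The linearization of the product of continuous q-Jacobi polynomials*, Canad. J. Math. 33 (1981).

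[R2] M. Rahman, *A product formula for the continuous q-Jacobi polynomials*, J. Math. Anal. Appl. 118 (1986).

[RV] M. Rahman and A. Verma, *Product and addition formulas for the continuous q-ultraspherical polynomials*, SIAM J. Math. Anal. 17 (1986).

[S] R. Szwarc, *Nonnegative linearization and quadratic transformation of Askey–Wilson polynomials*, Canad. Math. Bull. 39 (1996).
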